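# A short proof of uniqueness and locality of monomer–dimer ground states on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Liu proved that optimal monomer–dimer configurations converge locally whenever the underlying graphs converge to an independently weighted unimodular Galton–Watson tree. We give a short, self-contained proof. Its core is one exchangeability identity and one observation about open intervals. The proof uses only that the edge weights have no atoms, so it also removes the other hypotheses of their theorem.

## 1. Introduction

### The theorem

A *weighted graph* has real weights $x_v$ on its vertices and $w_e$ on its edges. The *value* of a matching (or monomer–dimer configuration) $M$ in a finite weighted graph is
$$
\sum_{e\in M}w_e+\sum_{v\text{ not covered by }M}x_v .
$$
A matching of maximum value is called *optimal*.

Let $(T,o)$ be a locally finite rooted weighted tree. Finite rooted weighted graphs $(G_n,o_n)$ *converge to* $T$ if there are radii $r_n\to\infty$ and root-preserving isomorphisms between the induced $r_n$-balls of $G_n$ and $T$, under which each fixed weight of $T$ is the limit of the corresponding weights of $G_n$. We fix these isomorphisms and use them to identify the balls. Matchings $M_n$ of $G_n$ *converge to* a matching $M$ of $T$ if, for each edge $e$ of $T$, we have $\mathbf 1_{e\in M_n}=\mathbf 1_{e\in M}$ for all large $n$.

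This is the usual local convergence. Kang and Liu use the special case in which the isomorphisms preserve weights exactly.

Now let $\pi,\nu$ be probability laws on $\{0,1,2,\dots\}$, and let $\xi,\omega$ be probability laws on $\mathbb R$. Let $\mathbb T$ be the Galton–Watson tree whose root has offspring law $\pi$ and whose other vertices have offspring law $\nu$. Give it independent weights, with law $\xi$ on the vertices and $\omega$ on the edges.

**Theorem 1.** *Suppose that $\omega$ has no atoms. There is a matching $\mathbb M$ of $\mathbb T$, a measurable function of the weighted tree, such that almost surely the following holds. For every sequence of finite weighted graphs $G_n$ converging to $\mathbb T$, and every choice of optimal matchings $M_n$ of $G_n$, the matchings $M_n$ converge to $\mathbb M$.*

Taking the $G_n$ to be balls of $\mathbb T$ shows that $\mathbb M$ is unique. The exceptional null set does not depend on the sequence, so $G_n$ and $M_n$ may be random and may depend on $\mathbb T$ in any way.

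The hypothesis on $\omega$ cannot simply be dropped. With $w\equiv1$ and $x\equiv0$, long odd cycles converge to the two-way infinite path, and an optimal matching may or may not cover the root.

### Previous results

The main theorem of Kang and Liu [6, Theorem 1] is Theorem 1 for unimodular trees, where $\nu$ is obtained from $\pi$ by size-biasing, under three further hypotheses:

1. $\xi$ is bounded below and has no atom except possibly at its minimum.
2. The support of $\omega$ is locally convex below its maximum.
3. $\pi$ has a finite second moment.

To our knowledge, theirs is the only previous proof; see [5] for a recent account of the literature.

Earlier work concerned constant vertex weights. Gamarnik, Nowicki and Swirszcz [4] treated exponential edge weights on regular and Poisson trees. Wästlund [10] and Parisi and Wästlund [8] treated particular edge-weight laws on Poisson trees. Lam and Sen [7] proved exponential decay of correlations for exponential weights on trees of bounded degree. Enriquez, Liu, Ménard and Perchet [3] proved convergence in law for integrable atomless weights on unimodular Galton–Watson trees.

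### What is new

We keep the standard framework: the cavity recursion of Aldous and Steele [2] and its even and odd iterates [4], which have limits $Z^-\le Z^+$. The difficulty is to prove that $Z^-=Z^+$.

From [6] we take two ideas. One is to consider the probability that an edge weight exceeds the sum of independent copies of $Z^-$ and $Z^+$; related symmetry identities appear in [8, 9]. The other is to use the reflections $t\mapsto a-t$, for $a$ in the support of $\omega$. Three steps are new.

- **Exchangeability.** We evaluate that probability in one line, using that each of $N+1$ i.i.d. variables is equally likely to be the largest. This replaces Section 5, Appendix A and the second half of Appendix B of [6]. No generating function or distribution function is inverted, and atoms of $\xi$ need no separate treatment.
- **A lemma on intervals.** We show that a reflection must carry an interval of disagreement exactly onto another one, which forces $\omega$ to have an atom. This replaces the analysis of a stopped alternating random walk in the first half of Appendix B of [6].
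- **A deterministic passage to finite graphs.** Compactness and induction from the root replace the use of Egorov's theorem, an anticoncentration estimate and a union bound.

Hypotheses 1–3 disappear as a by-product. Sections 2–4 contain the whole proof and use no result from the references. Section 5 deduces the other limit theorems of [6].

## 2. The recursion

Let $T$ be a locally finite rooted weighted tree with vertex set $V$. Write $C(v)$ for the set of children of $v$, and $T_v$ for the weighted subtree formed by $v$ and its descendants. Define $\Phi:\mathbb R^V\to\mathbb R^V$ by
$$
(\Phi z)_v=\max\bigl(\{x_v\}\cup\{w_{vu}-z_u:u\in C(v)\}\bigr). \tag{1}
$$
The map $\Phi$ reverses the coordinatewise order, is continuous for pointwise convergence, and satisfies $\Phi z\ge x$ for all $z$.

Apply powers of $\Phi$ to the inequalities $x\le\Phi^2x$ and $x\le \Phi x$. We find that $\Phi^{2k}x$ increases with $k$, that $\Phi^{2k+1}x$ decreases, and that $\Phi^{2k}x\le\Phi^{2k+1}x$. The two sequences therefore have finite limits, which satisfy
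$$
Z^-\le Z^+,\qquad Z^+=\Phi Z^-,\qquad Z^-=\Phi Z^+. \tag{2}
$$
The pair $(Z_v^-,Z_v^+)$ is a measurable function of $T_v$.

Any fixed point $z$ of $\Phi$ satisfies $z\ge x$, and hence $\Phi^{2k}x\le z\le\Phi^{2k+1}x$ for all $k$. So if $Z^-=Z^+$, their common value $Z$ is the unique fixed point.

Call $T$ *good* if $Z^-=Z^+$ and, for $z=Z$, each maximum in (1) is attained by exactly one term. If $T$ is good, so is every $T_v$.

## 3. The random tree is good

The *components* of an open subset of $\mathbb R$ are its maximal open intervals. There are at most countably many.

**Lemma 2.** *Let $\omega$ be an atomless probability law on $\mathbb R$. Let $O\ne\mathbb R$ be open, and let $U$ be a union of components of $O$. If*
$$
O=\{t\in\mathbb R:\ \omega(t+U)>0\},
$$
*then $U$ is empty.*

*Proof.* For every $a\in\operatorname{supp}\omega$ we have $a-U\subseteq O$. Indeed, if $s\in U$, then the open set $(a-s)+U$ contains $a$ and so has positive measure.

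Suppose that $t\in U$, and let $I\subseteq U$ be its component. Since $\omega(t+U)>0$, some component $J\subseteq U$ has $\omega(t+J)>0$. Take any $a\in(t+J)\cap\operatorname{supp}\omega$. The interval $a-J\subseteq O$ contains $t$, so $a-J\subseteq I$. The interval $a-I\subseteq O$ contains $a-t\in J$, so $a-I\subseteq J$. Hence $I=a-J$.

As $\omega$ has no atoms, there are at least two choices of $a$. Thus the interval $I$ is invariant under a nonzero translation, and $I=\mathbb R$. This contradicts $O\neq\mathbb R$. ∎

**Proposition 3.** *If $\omega$ has no atoms, then $\mathbb T$ is almost surely good.*

*Proof.* Let $\mu$ be the law of $(Z^-_o,Z^+_o)$ for the tree in which every vertex, including the root, has offspring law $\nu$. Take independent random variables
$$
X\sim\xi,\qquad N\sim\nu,\qquad W_i\sim\omega,\qquad (Z_i^-,Z_i^+)\sim\mu\qquad(i=0,1,2,\dots),
$$
and put
$$
S_i^\pm=W_i-Z_i^\mp,\qquad Y^\pm=\max(X,S_1^\pm,\dots,S_N^\pm).
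$$
By (2) and the branching property, $(Y^-,Y^+)$ also has law $\mu$. We show that $Y^-=Y^+$ almost surely. This is trivial if $N=0$ almost surely, so assume $\mathbb P(N\ge1)>0$.

Let $F_\pm$ be the distribution function of $S_0^\pm$. Both functions are continuous because $\omega$ has no atoms, and $F_+\le F_-$ because $S_0^-\le S_0^+$. Consider the open set
$$
O=\{t:F_+(t)<F_-(t)\}.
$$

**Step 1: $O$ is disjoint from the support of $\xi$.** The pairs $(Y^-,Y^+)$ and $(Z_0^-,Z_0^+)$ are i.i.d. and independent of $W_0$. Exchanging them gives
$$
\mathbb P(S_0^+>Y^+)=\mathbb P(W_0>Z_0^-+Y^+)=\mathbb P(W_0>Y^-+Z_0^+)=\mathbb P(S_0^->Y^-).
$$
The event $S_0^\pm>Y^\pm$ says that the largest of $S_0^\pm,\dots,S_N^\pm$ exceeds $X$ and has index $0$. Given $X$ and $N$, these $N+1$ variables are i.i.d. and almost surely distinct. Therefore
$$
\mathbb P(S_0^\pm>Y^\pm)=\mathbb E\left[\frac{1-F_\pm(X)^{N+1}}{N+1}\right].
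$$
The two expectations are equal and $F_+\le F_-$, so $F_+(X)=F_-(X)$ almost surely. Thus $\xi(O)=0$. Since $O$ is open, it is disjoint from $\operatorname{supp}\xi$.

**Step 2: Lemma 2 applies.** Let $g(s)=\mathbb P(Y^-<s<Y^+)$ and $U=\{s:g(s)>0\}$. The event $Y^-<s<Y^+$ says that $X<s$, that all of $S_1^-,\dots,S_N^-$ are below $s$, and that at least one of $S_1^+,\dots,S_N^+$ is above $s$. Since $S_i^-\le S_i^+$ and these variables have no atoms,
$$
g(s)=\mathbb P(X<s)\;\mathbb E\bigl[F_-(s)^N-F_+(s)^N\bigr],
$$
where $0^0=1$. Hence $U=O\cap(m,\infty)$, where $m=\inf\operatorname{supp}\xi\in[-\infty,\infty)$. By Step 1, $O\ne\mathbb R$ and $m\notin O$. In particular, $U$ is a union of components of $O$.

On the other hand,
$$
F_-(t)-F_+(t)=\mathbb P(S_0^-<t<S_0^+)=\mathbb P(Z_0^-<W_0-t<Z_0^+)=\mathbb E\,g(W_0-t).
$$
So $t\in O$ if and only if $\omega(t+U)>0$, and Lemma 2 gives $U=\varnothing$. Almost surely, then, no rational number lies strictly between $Y^-$ and $Y^+$. This proves that $Y^-=Y^+$ almost surely.

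**Step 3: conclusion.** At each non-root vertex $v$ of $\mathbb T$, conditionally on its existence, the pair $(Z_v^-,Z_v^+)$ has law $\mu$. There are countably many possible vertices, so almost surely $Z_v^-=Z_v^+$ for all $v\ne o$. By (2), equality then holds at the root too.

Finally, given $x_v$ and the subtrees $T_u$ for $u\in C(v)$, the weights $w_{vu}$ are independent and atomless. So the terms $x_v$ and $w_{vu}-Z_u$, $u\in C(v)$, are almost surely distinct. ∎

## 4. Good trees determine the limit

Let $T$ be a good tree. Say that $v$ *prefers* its child $u$ if $Z_v=w_{vu}-Z_u$, and *prefers to be uncovered* if $Z_v=x_v$. Each vertex has exactly one preference. Build a matching $M(T)$ generation by generation, starting at the root: every vertex not already matched to its parent follows its preference.

The next statement is deterministic. Together with Proposition 3 it proves Theorem 1, with $\mathbb M=M(\mathbb T)$.

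**Proposition 4.** *If $T$ is good, $G_n$ converges to $T$, and $M_n$ is an optimal matching of $G_n$, then $M_n$ converges to $M(T)$.*

*Proof.* For a finite weighted graph $G$, let $\operatorname{opt}(G)$ be the optimal value, and put $b(G,v)=\operatorname{opt}(G)-\operatorname{opt}(G-v)$. The best matching that leaves $v$ uncovered has value $x_v+\operatorname{opt}(G-v)$. The best one that contains $vu$ has value $w_{vu}+\operatorname{opt}(G-v-u)$. Subtracting $\operatorname{opt}(G-v)$ gives
$$
b(G,v)=\max\bigl(\{x_v\}\cup\{w_{vu}-b(G-v,u):u\sim v\}\bigr). \tag{3}
$$
Moreover, the choice made at $v$ by any optimal matching corresponds to a term attaining this maximum.

**The root follows its preference.** Write $x^n,w^n$ for the weights of $G_n$. For $v\in V$ and large $n$, let $G_n^v$ be $G_n$ with the strict ancestors of $v$ deleted, and put $z^n_v=b(G_n^v,v)$. For large $n$, the neighbours of $v$ in $G_n^v$ are its children $u$, and $G_n^v-v=G_n^u$. So (3) reads
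$$
z_v^n=\max\bigl(\{x^n_v\}\cup\{w^n_{vu}-z^n_u:u\in C(v)\}\bigr). \tag{4}
$$
Each sequence $(z_v^n)_n$ is bounded below, since $z^n_v\ge x^n_v$. By (4), each is then also bounded above.

By diagonal extraction, every subsequence has a further subsequence along which all coordinates converge. By (4), the limit is a fixed point of $\Phi$, and so equals $Z$. Hence $z_v^n\to Z_v$ for every $v$.

Now take $v=o$, for which $G_n^o=G_n$. The finitely many terms in (4) converge to the terms in (1) with $z=Z$, and exactly one of the latter is largest. So for all large $n$, the matching $M_n$ follows the preference of $o$.

**The other vertices.** We show by induction on the depth of $v$ that $M_n$ eventually agrees with $M(T)$ on the edges from $v$ to its children. We have just done this for $v=o$. Let $v$ have parent $p$. By induction, the two matchings eventually agree on the edge $pv$.

If $pv\in M(T)$, then eventually both matchings contain $pv$, so neither matches $v$ to a child.

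If $pv\notin M(T)$, then eventually $M_n$ avoids $pv$, and so is an optimal matching of $G_n$ with that edge removed. These graphs, rooted at $v$, converge to the good tree $T_v$. By the root case, $M_n$ eventually follows the preference of $v$, as $M(T)$ does. ∎

## 5. Consequences

Throughout this section, $\omega$ is atomless and $\pi,\nu,\xi$ are arbitrary.

**Local approximability.** *Almost surely, each edge $e$ of $\mathbb T$ has a finite radius $R$ with the following property. In every finite graph with the same weighted $R$-ball around the root as $\mathbb T$, every optimal matching agrees with $\mathbb M$ at $e$.*

Otherwise, counterexamples with $R\to\infty$ would form a sequence contradicting Theorem 1.

**Uniqueness on the infinite tree.** Call a matching of $\mathbb T$ a *ground state* if no change of finitely many edges gives a matching with a positive gain in value. *Almost surely, $\mathbb M$ is the only ground state.*

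A finite change that improved $\mathbb M$ would also improve the optimal matchings of large balls, since these eventually agree with $\mathbb M$ at all the vertices involved. So $\mathbb M$ is a ground state. Conversely, let $M$ be a ground state, and let $G_n$ be induced by the $n$-ball together with the $M$-partners of its vertices. No edge of $M$ leaves $G_n$, so the restriction of $M$ to $G_n$ is optimal. Theorem 1 gives $M=\mathbb M$.

**Convergence in law and decorrelation.** *Let $G_n$ be random finite weighted graphs with optimal matchings $M_n$ and roots $o_n^1,\dots,o_n^k$. Suppose that the $k$ rooted weighted graphs converge jointly, almost surely or in law, to independent copies of $\mathbb T$. Then, with the matchings attached, they converge in the same sense to independent copies of $(\mathbb T,\mathbb M)$.*

For almost sure convergence, apply Theorem 1 at each root. The limits are independent because $\mathbb M$ is a function of $\mathbb T$. For convergence in law, recall that connected locally finite rooted weighted graphs form a Polish space [1]. Use Skorokhod's representation theorem to make the convergence almost sure, and then sample the matchings from their conditional law. The case $k=2$ contains [6, Theorem 2].

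**Independent weights and the law of large numbers.** Suppose instead that the *unweighted* rooted graphs converge jointly in law to $k$ independent copies of the unweighted tree. Suppose also that the distances between the roots tend to infinity, and that $G_n$ receives independent weights with laws $\xi$ and $\omega$.

Skorokhod's theorem gives a coupling in which balls of radii $r_n\to\infty$ around the roots are eventually disjoint and isomorphic to those of the trees. Copy the weights of the trees onto these balls and draw the remaining weights independently. By Theorem 1, every ball of fixed radius eventually equals its limit exactly, including weights and matching. Hence, for every bounded measurable function $f$ that depends only on a ball of fixed radius,
$$
\mathbb E\prod_{i=1}^k f(G_n,M_n,o_n^i)\longrightarrow\bigl(\mathbb E f(\mathbb T,\mathbb M,o)\bigr)^k .
$$
The case $k=1$ gives [6, Corollary 1]. If the hypotheses hold for two independent uniform roots, the cases $k=1,2$ give the limiting first and second moments of the average of $f$ over the vertices. Chebyshev's inequality then yields
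$$
\frac1{|V(G_n)|}\sum_{v\in V(G_n)}f(G_n,M_n,v)\longrightarrow\mathbb E f(\mathbb T,\mathbb M,o)\quad\text{in probability},
$$
which is [6, Corollary 2].
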